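\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\mathcal C}}
\def\I{{\mathcal I}}
\def\R{{\mathcal R}}
\def\F{{\mathcal F}}
\def\A{{\mathcal A}}
\def\Re{\operatorname{Re}}
\def\eps{\epsilon}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\ }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Lacunarity of a Single Random Fractal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the lacunarity spectrum of a single realization of a random
Cantor measure, at every real order $q>1$. The energy integral continues
meromorphically to an explicit half-plane, whose edge is almost surely a
natural boundary unless the measure is deterministic. Below a critical order,
the poles in this half-plane are exactly those of the averaged integral. From
the critical order on, there are none. For the model of Solis and Tao, of
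dimension $D$, the lacunary amplitudes are self-averaging, and the correlation
integral deviates from its log-periodic mean by the exact order
$r^{(q-1/2)D}\sqrt{\ln\ln(1/r)}$.

\medskip\noindent
{\it Keywords:} random fractals, complex dimensions, natural boundary
\end{abstract}

The dimensions of a fractal measure give the leading power laws obeyed by its
correlations. If the measure is built on a discrete set of scales, these laws
carry oscillations that are periodic in the logarithm of the scale
\cite{Badii,Smith}, and the oscillations are described by further, complex,
dimensions. A random fractal offers two candidates for this set of numbers. One
belongs to the ensemble average, and the other to the sample that is actually
observed. Our purpose is to find the second in terms of the first.

For a non-atomic probability measure $\mu$ on $[0,1]$ and a real number $q>1$,
the correlation and energy integrals are
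\begin{equation}
C_q(r)=\int\mu(B(x,r))^{q-1}\,d\mu(x),\qquad
I_q(\tau)=\int r^{-\tau}\,dC_q(r),
\label{def}
\end{equation}
where $B(x,r)=[x-r,x+r]$. The second integral converges at least for
$\Re\tau<0$. The poles of its continuation form the lacunarity spectrum, which
was computed for deterministic Cantor sets in \cite{Bessis,Fournier}.

For random Cantor sets, Falconer \cite{Falconer} obtained the real dimensions
from an averaged partition function. Solis and Tao \cite{ST} proposed that the
complex roots of the same equation are the poles of the mean energy
$\I_q=E[I_q]$, and they verified this for $q=2$ in one model. They also saw
numerically that an average over a few samples follows the mean
$\C_q=E[C_q]$, and they deferred the study of the fluctuations.

Later work on individual samples has dealt with other quantities. Gatzouras
\cite{Gatzouras} found the leading asymptotics of the volume of neighbourhoods
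of random self-similar sets. The work closest to ours is that of Hambly and
Lapidus \cite{HL}. They continued the zeta function of the gap lengths, almost
surely, some distance past its abscissa of convergence, and showed that its
poles there are among those of the mean. Expansions down to Gaussian
fluctuations are known for additive functionals of branching processes
\cite{CCH,IKM}, and so is a law of the iterated logarithm for the associated
martingale \cite{IKM2}. As far as we know, neither the domain of continuation
of a sample's energy integral nor the true size of $C_q-\C_q$ has been
determined.

We work with the following class. Fix $m\ge2$ and $\ell_->0$. A {\it generator}
is a random family of closed intervals $J_1,\dots,J_m\subset[0,1]$ with disjoint
interiors, numbered from left to right, with lengths $\ell_i\ge\ell_-$ and
weights $p_i>0$ that sum to one. The joint law is arbitrary, and the intervals
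may touch. Each interval is subdivided in turn by an independent copy of the
generator, placed by an increasing affine map. Every finite word $u$ in the
letters $1,\dots,m$ thus receives an interval $J_u$, a length $\ell_u$ and a
weight $p_u$, the last two being products along the word. The limit measure
$\mu$ satisfies $\mu(J_u)=p_u$.

Put
\begin{equation}
M(s,\tau)=E\Big[\sum_{i=1}^m p_i^s\ell_i^{-\tau}\Big],
\end{equation}
and let $T(s)$ be the real root of $M(s,\tau)=1$. The function $T$ is analytic,
increasing and concave for $s>0$, with $T(1)=0$. Hence $sT'(s)-T(s)$ is analytic,
nonincreasing, and positive at $s=1$. It has at most one zero $q_c>1$, and we set
$q_c=\infty$ if it has none. The ratio $T(s)/s$ increases strictly up to $q_c$
and decreases afterwards. We define
\begin{equation}
\tau_*=\max_{0<\beta\le2}\frac{T(\beta q)}{\beta}
=\begin{cases}T(2q)/2,& q\le q_c/2,\\ q\,T(q_c)/q_c,& q\ge q_c/2,\end{cases}
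\label{taustar}
\end{equation}
and write $\Pi$ for the half-plane $\Re\tau<\tau_*$. Note that $\tau_*>T(q)$
unless $q=q_c$.

\begin{theorem}
Let $q>1$. The following hold almost surely.
\begin{enumerate}
\item[(a)] If $q<q_c$, then $I_q$ and $\I_q$ continue meromorphically to $\Pi$,
where they have the same poles with the same orders. These poles are roots of
$M(q,\tau)=1$, and $T(q)$ is one of them. At a pole $\zeta$, the leading Laurent
coefficient of $I_q$ is that of $\I_q$ multiplied by
\begin{equation}
W(\zeta)=\lim_{k\to\infty}\sum_{|u|=k}p_u^q\ell_u^{-\zeta}\ne0 .
\end{equation}
\item[(b)] If $q\ge q_c$, the integral $I_q$ converges throughout $\Pi$ and so
has no poles there, although $\I_q(\tau)=\infty$ for real $\tau\ge T(q)$.
\item[(c)] In both cases, unless $\mu$ is a deterministic measure, the line
$\Re\tau=\tau_*$ is a natural boundary: $I_q$ has no meromorphic continuation
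across any of its points.
\end{enumerate}
\end{theorem}

The exception in (c) is needed, since for the middle-third Cantor measure $I_q$
is meromorphic in the whole plane. Any randomness in $\mu$, even in the
positions of the intervals alone, creates the boundary. The roots of
$M(q,\tau)=1$ that lie beyond it are therefore not poles of a sample.

The number $q_c$ is the known freezing point of the multifractal spectrum of
cascades \cite{Molchan}. The thresholds $q_c/2$ and $q_c$ match the phase diagram
of directed polymers with complex weights \cite{DES}, and $W(\zeta)$ is the limit
of Biggins's martingale \cite{Biggins}. The continuation itself follows the
pattern of \cite{HL,Biggins}.

The main difficulty is (c). Natural boundaries are classical for power series
with independent coefficients \cite{Kahane}. They have recently been obtained for
random dynamical zeta functions by resampling and L\'evy's zero--one law
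\cite{NS}, and we use both of these devices. But $I_q$ is a nonlinear functional
of $\mu$, and the fluctuations produced at different scales might cancel. Two
observations rule this out. First, if we switch many small pieces of $\mu$
between two versions, then $C_q$ is a polynomial of degree at most three in the
switches, whatever the real number $q$. Second, certain quadratic coefficients
of this polynomial do not depend on the surrounding measure, and they are nonzero
with positive probability.

When all the ratios are equal, the boundary fixes the error term in the scaling
law.

\begin{theorem}
Suppose that all $\ell_i$ equal a constant $1/n$, and let $1<q<q_c$. There is a
deterministic, positive, continuous function $\Phi_q$ of period $\ln n$ such
that, almost surely as $r\to0$,
\begin{equation}
C_q(r)=W(T(q))\,r^{T(q)}\,\Phi_q(\ln r)+O(r^\sigma)
\label{law}
\end{equation}
for every $\sigma<\tau_*$. Unless $\mu$ is deterministic, almost surely
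(\ref{law}) holds for no $\sigma>\tau_*$.
\end{theorem}

We now turn to the model of \cite{ST}. An interval is cut into $n$ equal parts,
and $m$ of them, $2\le m<n$, are chosen uniformly and given weight $1/m$ each.
With $D=\ln m/\ln n$ we have $T(q)=(q-1)D$, $q_c=\infty$ and $W=1$. Every sample
thus has the residues of the mean, and a natural boundary at
$\Re\tau=(q-\frac12)D$. Here the fluctuations can be located more precisely.

\begin{theorem}
In the model of Solis and Tao, for every $q>1$, we have
$\C_q(r)=r^{(q-1)D}\Phi_q(\ln r)+O(r^{qD})$ and, almost surely,
\begin{equation}
0<\limsup_{r\to0}\frac{|C_q(r)-\C_q(r)|}{r^{(q-1/2)D}\sqrt{\ln\ln(1/r)}}<\infty .
\end{equation}
\end{theorem}

For $q=2$ the mean energy of this model is
\begin{equation}
\I_2(\tau)=\frac{\R(\tau)}{1-n^\tau/m},\qquad
\R(\tau)=\frac{2n(m-1)(1-n^{\tau-1})}{m(n-1)(1-\tau)(2-\tau)} .
\label{explicit}
\end{equation}
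(The formula printed in \cite{ST} has $n^{\tau-2}$ and $mn^{-\tau}$ in place of
$n^{\tau-1}$ and $n^\tau/m$. This violates $\I_2(0)=1$ but does not move the
complex dimensions.) Each of the points $\tau_j=D+2\pi ij/\ln n$ is then a pole
for almost every sample, and that sample obeys
\begin{equation}
C_2(r)=\frac{2(m-1)(n-m)}{m(n-1)\ln n}\sum_{j\in\mathbb Z}
\frac{r^{\tau_j}}{\tau_j(1-\tau_j)(2-\tau_j)}
+O\Big(r^{3D/2}\sqrt{\ln\ln(1/r)}\Big).
\label{series}
\end{equation}
The order of the error cannot be improved. This proves the self-averaging
observed in \cite{ST}, with no averaging over samples. The mean
(\ref{explicit}) is meromorphic in the whole plane, but the energy of a sample
stops at $\Re\tau=3D/2$.

With random weights, the sample and the mean can differ more strongly. Take
$m=2$, $\ell_i=1/2$ and $p_1$ uniform on $(0,1)$. Then $T(s)=\log_2((1+s)/2)$,
and $q_c\approx3.31$ solves $s/(1+s)=\ln((1+s)/2)$. For $q\ge q_c/2$ the boundary
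lies at $\tau_*=q/((1+q_c)\ln2)$. At $q=2$ a sample has a pole at $\log_2(3/2)$
with a random residue. At $q=4$ it has no poles at all.

Our proofs use the geometry of the line, and we make no claim in higher
dimensions. We also do not find the constant in Theorem 3, nor decide for a
general generator which non-real roots of $M(q,\tau)=1$ are poles of the mean.
Theorem 1 shows that this last question has the same answer for the mean and for
the sample.

\bigskip
\noindent{\bf Appendix}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}
\medskip

Here we give the proofs. We fix $q$ and drop it as a subscript. Let $\F_k$ be
generated by the first $k$ steps of the construction. For any function $X$ of
the construction, $X^u$ denotes the same function of the subtree rooted at $u$.
The $X^u$ with $|u|=k$ are independent copies of $X$, and are independent of
$\F_k$. Constants $c$ may change from line to line, and never depend on the scale.

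Since $E\sum_{|u|=k}p_u^2\to0$, we have $\max_{|u|=k}p_u\to0$ almost surely. So
$\mu$ has no atoms and $C$ is continuous. Put
\[
a_u(\tau)=p_u^q\ell_u^{-\tau},\qquad \beta=\min(2,q_c/q),\qquad
\theta(\sigma)=M(\beta q,\beta\sigma).
\]
This $\beta$ attains the maximum in (\ref{taustar}). Thus $\theta(\tau_*)=1$, and
\begin{equation}
E\sum_{|u|=k}a_u(\sigma)^\beta=\theta(\sigma)^k,\qquad
\theta(\sigma)<1\quad\hbox{for }\sigma<\tau_* .
\label{theta}
\end{equation}

\step{The recursion.}
Define
\begin{align}
\Gamma(r)&=C(r)-\sum_ip_i^q\,C^i(r/\ell_i)\nonumber\\
&=\sum_i\int_{J_i}\big[\mu(B(x,r))^{q-1}-\mu(B(x,r)\cap J_i)^{q-1}\big]\,d\mu(x).
\label{gamma}
\end{align}
This function is continuous and nonnegative, vanishes at $0$, and equals
$1-\sum_ip_i^q>0$ for $r\ge1$. Let $V(\rho)$ be its total variation on
$[0,\rho]$.

If $r\le\rho\le1$, only points within $\rho$ of an endpoint of $J_i$ contribute
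to (\ref{gamma}). So on $[0,\rho]$ the function $\Gamma$ is a difference of two
nondecreasing functions with values between $0$ and
$2m\sup_x\mu(B(x,2\rho))^q$. Stop each branch of the tree at the first word with
$\ell_u\le\rho$. The stopped intervals have length at least $\ell_-\rho$, so
$B(x,2\rho)$ meets a bounded number of them. For $\sigma\ge0$ each of them has
$p_u^q\le\rho^\sigma a_u(\sigma)$. Hence, for all $\rho>0$ and $\sigma\ge0$,
\begin{equation}
V(\rho)\le c\,Y_\sigma\min(1,\rho)^\sigma,\qquad Y_\sigma=\sup_ua_u(\sigma).
\label{var}
\end{equation}
By (\ref{theta}), $EY_\sigma^\beta<\infty$ for $\sigma<\tau_*$.

Summing (\ref{var}) over dyadic scales shows that
$R(\tau)=\int r^{-\tau}d\Gamma(r)$ is holomorphic in $\Pi$, and that its supremum
on any compact subset lies in $L^\beta$. Iteration of (\ref{gamma}) gives
\begin{equation}
C(r)=\sum_up_u^q\,\Gamma^u(r/\ell_u),\qquad
I(\tau)=\sum_ua_u(\tau)R^u(\tau)\quad(\Re\tau<0).
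\label{iter}
\end{equation}
In both sums the remainder after $k$ steps is at most
$\sum_{|u|=k}p_u^q$, which tends to zero. For $\Re\tau<0$ the second series
converges absolutely, because $|R^u|\le2$ and $M(q,0)<1$.

\step{Proof of Theorem 1(b).}
Here $\beta\le1$. For $0<\sigma<\tau_*$, subadditivity and (\ref{theta}) give
$E(\sum_ua_u(\sigma)Y^u_\sigma)^\beta<\infty$. By (\ref{var}) and (\ref{iter}),
$C(r)=O(r^\sigma)$ almost surely. So $I$ converges in $\Pi$.

For real $\tau>0$ we have $I(\tau)=\tau\int_0^\infty r^{-\tau-1}C(r)\,dr$. With
$\bar\Gamma=E\Gamma$, equation (\ref{gamma}) gives
\[
\I(\tau)=M(q,\tau)\,\I(\tau)+\tau\int_0^\infty r^{-\tau-1}\bar\Gamma(r)\,dr .
\]
The last term is positive, so $\I(\tau)=\infty$ when $M(q,\tau)\ge1$.

\step{Proof of Theorem 1(a).}
Now $1<\beta\le2$, so $\R=ER$ is holomorphic in $\Pi$. Let
$S(\tau)=\sum_ip_i^q\ell_i^{-\tau}$ and consider
\begin{equation}
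U=\sum_ua_u\,(R^u-\R),\qquad W=1+\sum_ua_u\,(S^u-M(q,\cdot)).
\label{UW}
\end{equation}
The von Bahr--Esseen inequality \cite{BE} states that
$E|\sum X_i|^\beta\le2\sum E|X_i|^\beta$ for independent centred real variables.
Apply it to real and imaginary parts, conditionally on $\F_k$. In either series,
the sum over $|u|=k$ then has $\beta$th moment at most $c\,\theta(\Re\tau)^k$,
locally uniformly in $\Pi$. The mean value inequality for holomorphic functions
gives a geometric bound for its supremum on a compact set as well. Thus both
series, summed by generations, converge locally uniformly in $\Pi$, almost surely
and in $L^\beta$. Their limits are holomorphic, with $EU=0$ and $EW=1$.

For $\Re\tau<0$ we have $W=(1-M(q,\cdot))\sum_ua_u$. So (\ref{iter}) becomes
\begin{equation}
I=\I\,W+U,\qquad \I(\tau)=\frac{\R(\tau)}{1-M(q,\tau)} ,
\label{decomp}
\end{equation}
which continues both functions to $\Pi$. For $0<\Re\tau<\tau_*$,
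\begin{equation}
\R(\tau)=\tau\int_0^\infty r^{-\tau-1}\bar\Gamma(r)\,dr .
\label{mellin}
\end{equation}
This is positive at $T(q)$, which is therefore a pole of $\I$.

At a root $\zeta\in\Pi$ of $M(q,\zeta)=1$, the series for $W$ telescopes to
$\lim_k\sum_{|u|=k}a_u(\zeta)$. Hence $W(\zeta)=\sum_{|u|=k}a_u(\zeta)W^u(\zeta)$
for every $k$. If $W(\zeta)$ is constant, it equals $1$. Otherwise its atoms have
mass at most some $\alpha<1$. Conditioning on all but one of the $W^u$ then gives
$P(W(\zeta)=0\mid\F_k)\le\alpha$. By L\'evy's zero--one law these conditional
probabilities tend to the indicator of $\{W(\zeta)=0\}$, so this event is null.
There are only countably many roots, and (a) follows from (\ref{decomp}).

\step{Switching subtrees.}
Let $\A$ be a finite set of words, none a prefix of another. At each $u\in\A$,
grow two independent copies of the subtree, labelled $\pm1$. For
$\eps\in\{\pm1\}^\A$, let $\mu_\eps$ be the measure obtained by using copy
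$\eps_u$ at $u$, and let $C_\eps$, $I_\eps$ be its integrals. Each $\mu_\eps$ has
the law of $\mu$. For $u\in\A$, neither $J_u$ nor $p_u$ depends on $\eps$.

\begin{lemma}
For each $r$, $C_\eps(r)$ is a polynomial of degree at most three in $\eps$.
\end{lemma}

\noindent{\it Proof.}
The mass $\mu_\eps(B(x,r))$ can depend on $\eps_u$ only if $x-r$ or $x+r$ is
interior to $J_u$. Its power $q-1$ is thus a function of at most two signs, and
so is a polynomial of degree at most two. We integrate it against $\mu_\eps$,
which is affine in $\eps$. \hfill$\Box$

\medskip
Let $o$ be the word $12$ followed by $h$ ones, where
$(1-\ell_-)^h\le\ell_-^2/2$. Then $\ell_o\le\ell_-^2/2$. Since $J_o$ lies between
$J_{11}$ and $J_2$, its $2\ell_o$-neighbourhood is contained in $[0,1]$. Let $v$
be $o$ followed by $i\ge2$ ones, and let $w$ be $o$ followed by $j\ge1$ twos. The
interval $J_{o12}$ lies between $J_v$ and $J_w$. So the gap $g$ between these two
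and the diameter $g'$ of their union satisfy $\ell_-^{h+4}\le g<g'\le\ell_o$.
Switch at $\A=\{v,w\}$ and put
\[
\Delta(r)=\tfrac14\sum_{s,t=\pm1}st\,C_{(s,t)}(r).
\]

\begin{lemma}
The function $\Delta$ vanishes outside $[g/2,g']$. It is unchanged if the same
finite measure, carried by the complement of $[0,1]$, is added to all four
$\mu_{(s,t)}$. If $\mu$ is not deterministic, then $i$ and $j$ can be chosen so
that $P(\Delta\not\equiv0)>0$.
\end{lemma}

\noindent{\it Proof.}
Write $\mu_{(s,t)}=\nu+\kappa_s+\kappa'_t$, where $\kappa_s$ and $\kappa'_t$ are
the parts in $J_v$ and $J_w$. With $f_{st}(x)=\mu_{(s,t)}(B(x,r))^{q-1}$,
\begin{equation}
4\Delta(r)=\int\sum_{s,t}st\,f_{st}\,d\nu
+\sum_ss\int(f_{s+}-f_{s-})\,d\kappa_s
+\sum_tt\int(f_{+t}-f_{-t})\,d\kappa'_t .
\label{mixed}
\end{equation}
A point $x$ contributes to the first term only if $x-r\in J_v$ and $x+r\in J_w$,
which forces $g\le2r\le g'$. It contributes to the second only if $x\in J_v$ and
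$x+r\in J_w$, and to the third only if $x\in J_w$ and $x-r\in J_v$. Either of
these forces $g\le r\le g'$. In all cases $x\in J_o$ and $r\le\ell_o$, so
$B(x,r)\subset[0,1]$. This proves the first two statements.

For the third, use the same tree and the same four extra subtrees for all $i,j$.
Then $\kappa_+-\kappa_-$ and $\kappa'_+-\kappa'_-$ are rescaled images of two
signed measures $\lambda,\lambda'$ on $[0,1]$. Each is the difference of two
independent copies of $\mu$, and with positive probability both are nonzero. Fix
such a realization and put
\[
\Psi_{b,b'}(z)=(\lambda\otimes\lambda')\{(x,y):b'y-bx\le z\},
\qquad b,b'\in[\ell_-,1].
\]
This is the distribution function of a signed measure whose Fourier transform is
a product of two nonzero entire functions. So it is not identically zero. It is
continuous in $(b,b')$, as there are no atoms. By lower semicontinuity and
compactness, $\sup_z|\Psi_{b,b'}(z)|\ge c_0>0$ for all $b,b'$. Since $\lambda$
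and $\lambda'$ have total mass zero, $\Psi_{b,b'}$ vanishes outside $[-b,b']$.

For small $\delta$, choose $i,j$ so that $b=\ell_v/\delta$ and $b'=\ell_w/\delta$
lie in $[\ell_-,1]$. As $\delta\to0$, the intervals $J_v$ and $J_w$ shrink to
points $x_*<y_*$, their masses tend to zero, and $g,g'\to\rho=y_*-x_*$. Take
$r\in[g,g']$. For small $\delta$ we have $2r>g'$, so the first term of
(\ref{mixed}) vanishes. Uniformly in $x\in J_v$ and in $r$, the masses
$\mu_{(s,t)}(B(x,r))$ tend to $\omega=\mu(B(x_*,\rho))\ge p_{o12}>0$. The mean
value theorem gives
\[
f_{s+}(x)-f_{s-}(x)=(q-1)\,\omega^{q-2}\,(\kappa'_+-\kappa'_-)(B(x,r))+o(p_w).
\]
The third term is treated in the same way, with $\omega'=\mu(B(y_*,\rho))>0$.
Therefore, uniformly in $r\in[g,g']$,
\[
4\Delta(r)=(q-1)\,p_vp_w\Big[\big(\omega^{q-2}+\omega'^{\,q-2}\big)\,
\Psi_{b,b'}\Big(\frac{r-g}{\delta}-b\Big)+o(1)\Big].
\]
The argument of $\Psi_{b,b'}$ covers $[-b,b']$, so $\Delta\not\equiv0$ for small
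$\delta$. There are countably many pairs $(i,j)$, so one fixed pair succeeds with
positive probability. \hfill$\Box$

\medskip
We also need a standard growth property of branching random walks. The argument
below is essentially that of Lyons and Pemantle \cite{LP}.

\begin{lemma}
If $\sigma>\tau_*$, then $Q_k=\sum_{|u|=k}a_u(\sigma)^2$ is almost surely
unbounded.
\end{lemma}

\noindent{\it Proof.}
Put $X_u=a_u(\sigma)^2$ and $\phi(t)=E\sum_iX_i^t=M(2qt,2\sigma t)$. The function
$\phi$ is continuous on $[0,1]$, and exceeds $1$ there by (\ref{taustar}). Let
$t_0$ minimize it on $[0,1]$. Consider a random walk whose step $\xi$ has the law
\[
Ef(\xi)=\phi(t_0)^{-1}E\sum_iX_i^{t_0}f(\ln X_i).
\]
The step is bounded above. Its mean is $\gamma=\phi'(t_0)/\phi(t_0)$, with a
one-sided derivative at an endpoint. By minimality, $\gamma$ is finite and
$t_0\gamma\le0\le(1-t_0)\gamma$.

Take $0<2\eta<\ln\phi(t_0)$. Let $N$ be the expected number of words of length
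$j$ with $|\ln X_u-\gamma j|\le\eta j$. The law of large numbers for the walk gives
$N\ge\frac12\phi(t_0)^je^{-(t_0\gamma+\eta)j}$ for large $j$. We may therefore fix
$j$ with $N>1$ and $Ne^{(\gamma-\eta)j}>1$. The words whose successive blocks of
length $j$ all satisfy this condition form a Galton--Watson process with bounded
offspring and mean $N$. With positive probability it grows like $N^k$, and then
$Q_{jk}\to\infty$.

So the probability $\alpha$ that $(Q_k)$ is bounded is less than $1$. If $(Q_k)$
is bounded, so is the corresponding sequence in each of the $m$ subtrees. Hence
$\alpha\le\alpha^m$, and $\alpha=0$. \hfill$\Box$

\step{Proof of Theorem 1(c).}
Suppose that $I$ continues meromorphically across a point of the line. Poles are
isolated, so $I$ is then holomorphic on some closed disc with rational centre
$z\in\Pi$, $M(q,z)\ne1$, and rational radius $\varrho>\tau_*-\Re z$. For a
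holomorphic germ $F$ at $z$, put
\[
\|F\|^2=\sum_{l\ge0}|F^{(l)}(z)/l!|^2\varrho^{2l}\in[0,\infty].
\]
It suffices to prove that the event $G=\{\|I\|\le L\}$ is null for each fixed
$z$, $\varrho$ and $L$.

Fix $v,w$ as in Lemma 2 and let $H(\tau)=\tau\int r^{-\tau-1}\Delta(r)\,dr$. This
function is entire, and it is nonzero whenever $\Delta$ is. By considering a
countable dense set of points, we find $z'$ in the open disc, with
$\sigma=\Re z'>\tau_*$, and $\eta>0$ such that
\[
\alpha=P(|H(z')|^2\ge\eta)>0 .
\]
The Cauchy--Schwarz inequality gives $|F(z')|\le c_1\|F\|$ for every entire $F$.

Now switch at $\A=\{uv,uw:|u|=k\}$. Choose the signs uniformly at random, and
write $P_\eps$, $E_\eps$ for averages over the signs alone. For $\Re\tau<0$ we have
$I_\eps(\tau)=1+\tau\int_0^1r^{-\tau-1}C_\eps(r)\,dr$. By Lemma 1 and analytic
continuation,
\[
I_\eps=\sum_{A\subset\A,\ |A|\le3}F_A\prod_{e\in A}\eps_e .
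\]
Rescale $J_u$ to $[0,1]$ and apply Lemma 2. Whatever the other signs are, one
quarter of the mixed difference of $C_\eps(r)$ in $\eps_{uv}$ and $\eps_{uw}$
equals $p_u^q\Delta^u(r/\ell_u)$. Hence
\begin{equation}
F_{\{uv,uw\}}=a_uH^u ,
\label{coef}
\end{equation}
where the $H^u$ are independent copies of $H$, independent of $\F_k$.

We claim that
\begin{equation}
P_\eps(\|I_\eps\|>L)\le54^{-2}\quad\Longrightarrow\quad\sum_A\|F_A\|^2\le2L^2 .
\label{claim}
\end{equation}
A nonzero multilinear polynomial of degree at most three, with values in any
vector space, is nonzero on at least one eighth of the sign vectors. Indeed, a
monomial of top degree survives however the other signs are fixed. Apply this in
the space of germs modulo those of finite norm. Under the hypothesis of
(\ref{claim}), it shows that every $\|I_\eps\|$ is finite.

Bonami's inequality \cite[Ch.~9]{OD} states that
$E_\eps f^4\le9^3(E_\eps f^2)^2$ for real polynomials of degree at most three.
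Apply it to the real and imaginary parts of each Taylor coefficient. Minkowski's
inequality then gives $(E_\eps\|I_\eps\|^4)^{1/2}\le27\,E_\eps\|I_\eps\|^2$. By
Cauchy--Schwarz,
\[
E_\eps\|I_\eps\|^2\le L^2+\tfrac{27}{54}\,E_\eps\|I_\eps\|^2 .
\]
Since $E_\eps\|I_\eps\|^2=\sum_A\|F_A\|^2$, this proves (\ref{claim}).

On the other hand, (\ref{coef}) gives
\[
c_1^2\sum_A\|F_A\|^2\ge\eta\sum_{|u|=k}a_u(\sigma)^2\,
{\bf 1}\{|H^u(z')|^2\ge\eta\}.
\]
Given $\F_k$, the sum on the right lies in $[0,Q_k]$ and has mean $\alpha Q_k$.
It is therefore at least $\alpha Q_k/2$ with conditional probability at least
$\alpha/2$. Moreover, given $\F_k$, the measure $\mu_\eps$ has the same law as
$\mu$. Together with (\ref{claim}), this yields
\[
P(G^c\mid\F_k)\ge54^{-2}\alpha/2\qquad\hbox{whenever }\ \eta\alpha Q_k>4c_1^2L^2 .
\]
By Lemma 3 this happens for infinitely many $k$, almost surely. But
$P(G^c\mid\F_k)\to0$ almost surely on $G$, by L\'evy's zero--one law. Hence
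$P(G)=0$, and Theorem 1 is proved.

\step{Proof of Theorem 2.}
We use a known type of maximal inequality (cf.\ \cite{MZ}). Let $g_i$ be finitely
many independent random continuous functions on $[0,\rho]$, vanishing at $0$, with
total variations $V_i$. For $s\ge1$, and with an absolute constant $c$,
\begin{equation}
\Big\|\sup_r\Big|\sum_i(g_i-Eg_i)(r)\Big|\Big\|_{L^s}
\le c\sqrt s\,\Big\|\Big(\sum_iV_i^2\Big)^{1/2}\Big\|_{L^s}.
\label{max}
\end{equation}
To see this, symmetrize with independent signs $\eps_i$, condition on the $g_i$,
and split them into monotone parts. A nondecreasing $g_i$ is a mixture of step
functions $V_i{\bf 1}\{\xi_i\le r\}$, so by Jensen's inequality it is enough to
treat these. For step functions, the supremum is at most the largest absolute
partial sum of the $\eps_iV_i$, taken in the order of the $\xi_i$. The
inequalities of L\'evy and Khintchine now give (\ref{max}).

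Write $T=T(q)$ and $Z_k=\sum_{|u|=k}a_u(T)$, and let $T<\sigma<\tau_*$. By
(\ref{iter}),
\begin{gather}
C(r)=\sum_{k\ge0}n^{-kT}Z_k\,\bar\Gamma(n^kr)+N(r),\label{split}\\
N(r)=\sum_{k\ge0}\sum_{|u|=k}p_u^q\,(\Gamma^u-\bar\Gamma)(n^kr).\nonumber
\end{gather}
Here $\theta(x)=n^{-\beta(\tau_*-x)}$. Apply (\ref{max}) with $s=\beta$,
conditionally on $\F_k$, and use (\ref{var}) and
$(\sum V_i^2)^{\beta/2}\le\sum V_i^\beta$. We obtain
\[
\Big\|\sup_{r\le n^{-K}}|N(r)|\Big\|_{L^\beta}
\le c\sum_{k\ge0}n^{-k\tau_*}\min(1,n^{(k-K)\sigma})\le c\,n^{-K\sigma}.
\]
By Borel--Cantelli, $N(r)=O(r^{\sigma'})$ almost surely for every
$\sigma'<\sigma$.

The difference $W(T)-Z_k$ is a tail of the series (\ref{UW}), so its $L^\beta$
norm is at most $c\,n^{-k(\tau_*-T)}$. Thus $\sum_kn^{k(\sigma-T)}|Z_k-W(T)|$ is
almost surely finite. Also $\bar\Gamma(r)\le c\min(1,r)^\sigma$. Replacing $Z_k$
by $W(T)$ in (\ref{split}) therefore costs $O(r^\sigma)$, and so does extending
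the sum to negative $k$. Since $\sigma$ is arbitrary, this proves (\ref{law}), with
\begin{equation}
\Phi(\ln r)=\sum_{k\in\mathbb Z}(n^kr)^{-T}\,\bar\Gamma(n^kr).
\label{phi}
\end{equation}

Finally, $\int_0^1r^{T-\tau-1}\Phi(\ln r)\,dr$ is an entire function divided by
$1-n^{\tau-T}$. If (\ref{law}) held with some $\sigma>\tau_*$, then
$I(\tau)=1+\tau\int_0^1r^{-\tau-1}C(r)\,dr$ would be meromorphic for
$\Re\tau<\sigma$. This contradicts Theorem 1(c).

\step{Proof of Theorem 3.}
In this model $Z_k=1$, so $N=C-\C$. Also $Y_{qD}=1$, so (\ref{var}) gives the
deterministic bound $V(\rho)\le c\min(1,\rho)^{qD}$. The terms of (\ref{phi}) with
$k<0$ then contribute $O(r^{qD})$ to $r^T\Phi(\ln r)$, which proves the formula
for $\C$.

Put $y_K=m^{-(q-1/2)K}$. For every $s\ge1$, inequality (\ref{max}) gives
\[
\Big\|\sup_{r\le n^{-K}}|N(r)|\Big\|_{L^s}
\le c\sqrt s\sum_{k\ge0}m^{k/2-qk}\min(1,m^{q(k-K)})\le c\sqrt s\,y_K .
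\]
Take $s=2\ln K$. By Markov's inequality, the supremum exceeds $e$ times this bound
with probability at most $K^{-2}$. Borel--Cantelli gives the upper bound of the
theorem.

For the lower bound, Lemma 2 and continuity supply a fixed $r_0\le\ell_o$ with
$P(\Delta(r_0)\ne0)>0$. Switch at $v$ alone and let
$\xi=\frac12(C_+(r_0)-C_-(r_0))$. Then $|\xi|\le1$. Also $E\xi^2>0$, because
$2\Delta(r_0)$ is a difference of two variables distributed as $\xi$. The variable
$\xi$ involves only balls that lie within $2r_0$ of $J_v$, and hence inside
$[0,1]$. Let $r_K=r_0n^{-K}$ and switch at $\{uv:|u|=K\}$. It follows that
\[
C_\eps(r_K)=E_\eps C_\eps(r_K)+m^{-qK}\sum_{|u|=K}\eps_{uv}\,\xi^u .
\]
A symmetric variable $X$ satisfies $P(|a+X|\ge x)\ge P(X\ge x)$ for every real
$a$. Use this for the average over signs, and then apply the Berry--Esseen theorem
to the $m^K$ independent variables $\eps_{uv}\xi^u$. With
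$x_K=y_K(\frac12E\xi^2\ln K)^{1/2}$, we get the deterministic bound
\begin{equation}
P\big(|N(r_K)|\ge x_K\mid\F_K\big)\ge K^{-1/4+o(1)} .
\label{tail}
\end{equation}

We next show that $N(r_K)$ is nearly determined a few steps after step $K$.
Consider two realizations that agree for $l$ steps. If $x$ and $x'$ lie in the
same interval of level $l$, the mass of $B(x,r)$ in the first realization and that
of $B(x',r)$ in the second differ by at most $cm^{-l}$. Their functions $C$, and
hence their functions $\Gamma$, thus differ by at most $cm^{-l\min(1,q-1)}$.
Interpolating with $\Gamma(r)\le cr^{qD}$ gives
\[
|\Gamma(r)-E[\Gamma(r)\mid\F_l]|\le c\,r^{(q-1/4)D}m^{-\gamma l},
\qquad\gamma=\frac{\min(1,q-1)}{4q}.
\]
Consider the contribution of level $K+i$ to $N(r_K)-E[N(r_K)\mid\F_{K+l}]$, for
large $l$. It vanishes if $n^ir_0\ge1$, since $\Gamma=1-m^{1-q}$ on $[1,\infty)$.
Otherwise it is a sum of $m^{K+i}$ independent centred terms, and its $L^2$ norm
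is at most $c\,y_Km^{i/4-\gamma(l-i)}$. Summing over these $i$, which are bounded
above, we find
\begin{equation}
\|N(r_K)-E[N(r_K)\mid\F_{K+l}]\|_{L^2}\le c\,y_K\,m^{-\gamma l}.
\label{approx}
\end{equation}

Let $N_j=N(r_{j^2})$ and $N'_j=E[N_j\mid\F_{(j+1)^2}]$. By (\ref{approx}), the
events $B_j=\{|N_j-N'_j|>x_{j^2}/4\}$ have summable probabilities. Almost surely,
then, only finitely many occur and $\sum_jP(B_j\mid\F_{j^2})<\infty$. The event
$A_j=\{|N'_j|\ge3x_{j^2}/4\}$ belongs to $\F_{(j+1)^2}$, and by (\ref{tail})
\[
P(A_j\mid\F_{j^2})\ge j^{-1/2+o(1)}-P(B_j\mid\F_{j^2}).
\]
These conditional probabilities have a divergent sum. By the conditional
Borel--Cantelli lemma, infinitely many $A_j$ occur. Hence $|N_j|\ge x_{j^2}/2$
infinitely often. Since $x_K$ is comparable to
$r_K^{(q-1/2)D}\sqrt{\ln\ln(1/r_K)}$, the lower bound follows.

\step{The explicit formulas.}
We follow the computation of \cite{ST}. For $q=2$, $R(\tau)$ is the integral of
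$|x-y|^{-\tau}$ against $\mu\otimes\mu$ over pairs of points in different cells of
length $1/n$. The mean of $\mu$ is Lebesgue measure. So on these pairs
$E[\mu\otimes\mu]$ has the constant density
\[
\frac{m(m-1)}{n(n-1)}\cdot\frac{n^2}{m^2}.
\]
For $\Re\tau<1$, the integral of $|x-y|^{-\tau}$ over the unit square is
$2/((1-\tau)(2-\tau))$. The $n$ diagonal squares account for a fraction
$n^{\tau-1}$ of it. With (\ref{decomp}), this gives (\ref{explicit}).

By (\ref{mellin}) and (\ref{phi}), the $j$th Fourier coefficient of $\Phi$ is
$\R(\tau_j)/(\tau_j\ln n)$. Since $n^{\tau_j}=m$,
\[
\R(\tau_j)=\frac{2(m-1)(n-m)}{m(n-1)(1-\tau_j)(2-\tau_j)}\ne0 .
\]
The Fourier series converges absolutely, and Theorem 3 gives (\ref{series}).

\begin{thebibliography}{99}
\bibitem{Badii} R. Badii and A. Politi, Phys. Lett. A 104 (1984) 303.
\bibitem{Smith} L. A. Smith, J.-D. Fournier and E. A. Spiegel, Phys. Lett. A 114
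(1986) 465.
\bibitem{Bessis} D. Bessis, J.-D. Fournier, G. Servizi, G. Turchetti and
S. Vaienti, Phys. Rev. A 36 (1987) 920.
\bibitem{Fournier} J.-D. Fournier, G. Turchetti and S. Vaienti, Phys. Lett. A 140
(1989) 331.
\bibitem{Falconer} K. J. Falconer, J. Theoret. Probab. 7 (1994) 681.
\bibitem{ST} F. J. Solis and L. Tao, Lacunarity of random fractals,
arXiv:cond-mat/9703051.
\bibitem{Gatzouras} D. Gatzouras, Trans. Amer. Math. Soc. 352 (2000) 1953.
\bibitem{HL} B. M. Hambly and M. L. Lapidus, Trans. Amer. Math. Soc. 358 (2006)
285.
\bibitem{CCH} P. H. A. Charmoy, D. A. Croydon and B. M. Hambly, Central limit
theorems for the spectra of classes of random fractals, arXiv:1503.06028.
\bibitem{IKM} A. Iksanov, K. Kolesko and M. Meiners, Asymptotic fluctuations in
supercritical Crump--Mode--Jagers processes, arXiv:2109.00867.
\bibitem{IKM2} A. Iksanov, K. Kolesko and M. Meiners, Gaussian fluctuations and a
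law of the iterated logarithm for Nerman's martingale in the supercritical general
branching process, arXiv:2005.05119.
\bibitem{Molchan} G. M. Molchan, Commun. Math. Phys. 179 (1996) 681.
\bibitem{DES} B. Derrida, M. R. Evans and E. R. Speer, Commun. Math. Phys. 156
(1993) 221.
\bibitem{Biggins} J. D. Biggins, Ann. Probab. 20 (1992) 137.
\bibitem{Kahane} J.-P. Kahane, Some Random Series of Functions, 2nd ed.
(Cambridge University Press, 1985).
\bibitem{NS} Y. Nakano and S. Suzuki, Random zeta functions under a spectral gap,
arXiv:2611.40411.
\bibitem{BE} B. von Bahr and C.-G. Esseen, Ann. Math. Statist. 36 (1965) 299.
\bibitem{LP} R. Lyons and R. Pemantle, Ann. Probab. 20 (1992) 125.
\bibitem{OD} R. O'Donnell, Analysis of Boolean Functions (Cambridge University
Press, 2014).
\bibitem{MZ} M. B. Marcus and J. Zinn, Ann. Probab. 12 (1984) 335.
\end{thebibliography}

\end{document}
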